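\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\ptl}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multiplicative Poisson $\lambda$-brackets of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine all multiplicative Poisson $\la$-brackets in one difference variable, of any order, on any algebra of difference functions without zero divisors. Apart from the brackets of general type there are exactly three families, attached to the factorizations of $1+S^k$ and $1-S^r+S^{2r}$, where $S$ is the shift. In the autonomous case we deduce the list of all compatible pairs. We also show that on the lattice $\ZZ^D$ every bracket in one variable is either of general type or one-dimensional.

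\section{Introduction}

Multiplicative Poisson vertex algebras (PVA) were introduced by De Sole, Kac, Valeri and Wakimoto \cite{DSKVW18} as an algebraic setting for Hamiltonian differential-difference equations. In one variable the setting is the following. An \emph{algebra of difference functions} $\V$ is a commutative unital algebra over a field of characteristic zero, containing the polynomials in $u_n$, $n\in\ZZ$, where $u=u_0$. The shift $S\colon u_n\mapsto u_{n+1}$ extends to an automorphism of $\V$, and the $\ptl_n=\ptl/\ptl u_n$ extend to commuting derivations. One requires that $S\ptl_n=\ptl_{n+1}S$ and that each element be killed by almost all $\ptl_n$. A skewsymmetric multiplicative $\la$-bracket of order $N$ is given by
\[
\{u_\la u\}=\sum_{k=1}^N\big(\la^k-(\la S)^{-k}\big)f_k,\qquad f_k\in\V,\quad f_N\neq0,
\]
or, equivalently, by the skewadjoint difference operator
\begin{equation}\label{H}
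H=\sum_{k=1}^N\big(f_kS^k-S^{-k}\circ f_k\big).
\end{equation}
Here the adjoint is defined by $(fS^k)^*=S^{-k}\circ f$. The $\la$-bracket is \emph{Poisson}, and $H$ is \emph{Hamiltonian}, if and only if the bracket $[u_{n+k},u_n]=S^n(f_k)$, extended by skewsymmetry and the chain rule, satisfies the Jacobi identity on the $u_n$ \cite[Propositions 2.2 and 4.4]{DSKVW18}.

The Poisson $\la$-brackets of order $N\leq5$ are listed in \cite{DSKVW18}, under the assumption that elements killed by all $\ptl_n$ are $S$-invariant. The list has eight entries (i)--(viii), and the proof is written out for $N\le4$. Without that assumption, the answer is stated there for $N\le2$. Casati and Wang \cite{CW20} explained a part of the list by means of Poisson cohomology. Yang and Casati \cite{YC25} treated order at most $2$ on the lattice $\ZZ^2$.

Brackets of arbitrary order had been considered earlier by Parodi \cite{P12}. He relates them to intersection points of projective hypersurfaces, and reduces them by Miura type maps to the cubic Volterra bracket. The exponential form of the leading coefficient, and the idea of recovering the other coefficients from it, should be credited to that paper. As far as we can tell, the brackets found there are built from the shifts of a single exponential. Such brackets do not exhaust the possibilities, as the entries (iv), (vi), (viii) of \cite{DSKVW18} show.

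In this paper we solve the classification problem for all $N$, assuming only that $\V$ has no zero divisors. Let $\cK$ be the field of fractions of $\V$. Let $\cF\subset\cK$ be the field of \emph{quasiconstants}, i.e.\ of elements killed by all $\ptl_n$, and let $\cC\subset\cF$ be the field of $S$-invariant elements. We write $g=g(u)$ if $\ptl_ng=0$ for $n\ne0$.

The operator \eqref{H} is of \emph{general type} if, for some $\varphi=\varphi(u)\in\cK$,
\begin{equation}\label{gen}
\ptl_mf_k=(\delta_{m,0}+\delta_{m,k})\,S^m(\varphi)f_k\qquad\text{for all }m\text{ and all }k>0.
\end{equation}
After adjoining a solution $g(u)\neq0$ of $g'=\varphi g$, this says that $f_k=c_k\,g(u)g(u_k)$ with quasiconstant $c_k$.

To describe the other operators, fix a non-zero $g=g(u)\in\cK$ and an operator
\[
B=1+b_1S+\dots+b_dS^d,\qquad b_j\in\cF,\quad d>0,\quad b_d\neq0 .
\]
For $0\neq E\in\cK$ let
\[
A_E=\sum_n\frac{g(u_n)\,\ptl_nE}{E}\,S^n,\qquad\text{where } g(u_n)=S^n(g).
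\]
We say that $E$ has \emph{weight} $\Theta\in\ZZ[S,S^{-1}]$ if $A_E\circ B^*=\Theta$.

\begin{theorem}\label{main}
Let $\V$ be an algebra of difference functions in one variable without zero divisors. The operator \eqref{H} is Hamiltonian if and only if either it is of general type, or
\begin{equation}\label{form}
H=g\circ\big(B^*\circ q\circ B+R\big)\circ g,\qquad q=\sum_{k>0}\big(E_kS^k-S^{-k}\circ E_k\big)\neq0 .
\end{equation}
Here $g$ and $B$ are as above, the sum is finite, $E_k\in\cK$, $R\in\cF[S,S^{-1}]$, and one of the following holds.
\begin{enumerate}
\item[(I)] $R=0$, and each non-zero $E_k$ has weight $1+S^k$.
\item[(II)] Only one $E_k$ is non-zero, it has weight $1+S^k$, and
\[
A_{E_k}\circ R=\gamma\,(1-S^k)\circ B,\qquad 0\neq\gamma=S^k(\gamma)\in\cF .
\]
\item[(III)] For some $r>0$, only $E_{2r}$ and $E_{3r}$ are non-zero, $E_{2r}$ has weight $1-S^r+S^{2r}$, and
\[
\gamma E_{3r}=E_{2r}\,S^r(E_{2r}),\qquad A_{E_{2r}}\circ R=\gamma\,(1-S^{2r})\circ B,\qquad 0\neq\gamma=S^r(\gamma)\in\cF .
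\]
\end{enumerate}
The four types are mutually exclusive. In \eqref{form} the data $g,B,q,R$ are determined by $H$, and $N=M+d$, where $M$ is the order of $q$.
\end{theorem}

In the autonomous case $\cF=\cC$, the conditions become divisibility conditions in the ring $\cC[z,z^{-1}]$.

\begin{corollary}\label{aut}
Suppose that $\cF=\cC$. Let $\Theta(z)$ be $1+z^k$ or $1-z^r+z^{2r}$, and let $t=\deg\Theta$.
\begin{enumerate}
\item[(a)] An element $E\ne0$ has weight $\Theta$ if and only if $B(z)$ divides $\Theta(z)$ and
\[
g(u_n)\,\ptl_nE=a_nE\ \text{ for all }n,\qquad\text{where }\ \sum_na_nz^n=\frac{\Theta(z)}{B(z^{-1})}.
\]
\item[(b)] Given such an $E$, the operator $R$ required in {\rm(II)} or {\rm(III)} exists if and only if $\Theta(z)$ divides $B(z)B(z^{-1})$. In this case
\[
R(z)=\gamma\,(1-z^t)\,\frac{B(z)B(z^{-1})}{\Theta(z)} .
\]
\end{enumerate}
\end{corollary}

Thus, in the coordinate $x=\int du/g(u)$, each $E_k$ is a multiple of an exponential $\exp\sum_na_nx_n$. A bracket which is not of general type is therefore specified by $g$, a finite set of roots of unity, and finitely many constants. The number of these constants is unbounded: for $g=u$ and $B=1+S$ one may take in (I)
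\[
E_k=c_k\,u_1u_2^{-1}u_3\cdots u_{k-1}^{-1}u_k
\]
for any finite set of odd $k$. The list of \cite{DSKVW18} is recovered in Remark \ref{low}.

The idea of the proof is as follows. In Sections \ref{s2}--\ref{s4} we extract $g$ and $B$ from the leading coefficient and obtain the factorization \eqref{form}. In Section \ref{s5} we pass, in effect, to the variables $w=e^{-y}$, where $x=B^*y$. In these variables the bracket is the sum of a non-local quadratic part, coming from $R$, and a local part with quasiconstant leading coefficient. A degree argument shows that the local part is a polynomial of degree at most $1$, and the remaining equations are easily solved. The last step was suggested by the theory of deformations of log-canonical brackets \cite{LM25}, and types (II), (III) resemble the brackets on Bott--Samelson charts of types $A_1$, $A_2$ \cite{EL16}. No results of these two papers are used.

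In Section \ref{s6} we classify compatible pairs, and in Section \ref{s7} we treat the lattice $\ZZ^D$.

\section{Hamiltonian difference operators and their leading coefficients}\label{s2}

In Sections \ref{s2}--\ref{s5} all indices belong to a group $\Gamma$, which is $\ZZ$, or $\ZZ^D$ with the lexicographic order. The second case is needed only in Section \ref{s7}. Intervals refer to this order. All inductions over indices, and all choices of extreme indices, involve finite sets.

\begin{definition}
A \emph{lattice field} is a field $\cK$ of characteristic zero with commuting derivations $D_n$, $n\in\Gamma$, and an action of $\Gamma$ by automorphisms $S^n$, such that $S^nD_m=D_{m+n}S^n$ and each element is killed by almost all $D_n$.
\end{definition}

We say that $f$ \emph{depends only on} $I\subset\Gamma$ if $D_nf=0$ for $n\notin I$. The field of quasiconstants is again denoted by $\cF$. We shall enlarge a lattice field in two ways, by adjoining independent variables which are permuted by the shifts:
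\begin{enumerate}
\item[(E1)] variables $x_n$ with $D_mx_n=\delta_{mn}$;
\item[(E2)] variables $g_n$ with $D_mg_n=\delta_{mn}S^n(\varphi)g_n$, where $\varphi\in\cK$ depends only on $\{0\}$.
\end{enumerate}
The result is a lattice field. It may have more quasiconstants, which will do no harm.

We identify a difference operator $L=\sum_nL_nS^n$ (a finite sum) with the matrix $L_{ij}=S^i(L_{j-i})$, and we omit the sign $\circ$. Composition is the matrix product, and $L^*$ is the transpose. The lowest and the highest degree in $S$ are additive, so the algebra of operators has no zero divisors. Similarly, a non-zero operator is injective on \emph{finite} (i.e.\ finitely supported) columns.

For a skewadjoint operator $P$ let
\begin{equation}\label{J}
J_{ijk}(P)=\sum_m\big(P_{im}D_mP_{jk}+P_{jm}D_mP_{ki}+P_{km}D_mP_{ij}\big).
\end{equation}
We call $P$ \emph{Hamiltonian} if all $J_{ijk}(P)$ vanish. For $D_n=\ptl_n$ this agrees with the introduction, since $H_{ij}=[u_j,u_i]$. The \emph{order} of $P\neq0$ is its highest degree $N$, and $P_{0N}$ is its \emph{leading coefficient}. The words ``by symmetry'' will refer to reversing the order of $\Gamma$.

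\begin{lemma}\label{scale}
Let $g\neq0$ depend only on $\{0\}$, and let $g_n=S^n(g)$. The derivations $\widetilde D_n=g_nD_n$ make $\cK$ a lattice field. If $P=g\widetilde Pg$, then $J_{ijk}(P)=g_ig_jg_k\,J_{ijk}(\widetilde P)$, where the right-hand side is computed with the $\widetilde D_n$.
\end{lemma}
\begin{proof}
The first claim is clear. The sum $\sum_mP_{im}D_mP_{jk}$ is $g_ig_jg_k$ times
\[
\sum_m\widetilde P_{im}\widetilde D_m\widetilde P_{jk}+D_j(g_j)\widetilde P_{ij}\widetilde P_{jk}+D_k(g_k)\widetilde P_{ik}\widetilde P_{jk},
\]
and the last two terms cancel in the cyclic sum.
\end{proof}

\begin{definition}
A skewadjoint operator $P\neq0$ of order $N$ is \emph{weakly Hamiltonian} if $P_{ij}$ depends only on $[i,j]$ for all $i<j$, and $J_{ijk}(P)=0$ whenever $i<j<k$ and $k-i>N$.
\end{definition}

Since $P_{ik}=0$ for such triples, the last condition reads
\begin{equation}\label{far}
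\sum_{j\le m\le k}P_{im}D_mP_{jk}=\sum_{i\le m\le j}D_m(P_{ij})P_{mk}\qquad(i<j<k,\ \ k-i>N).
\end{equation}

The next two lemmas are essentially known, see \cite[Lemma 2.6 and Remark 8.2]{DSKVW18} and \cite{P12}. It will be important that the second one needs only \eqref{far}.

\begin{lemma}\label{supp}
A non-zero Hamiltonian operator is weakly Hamiltonian.
\end{lemma}
\begin{proof}
Let $i<j$, and suppose that the largest $p$ with $D_pP_{ij}\ne0$ exceeds $j$. Then $J_{i,j,p+N}(P)=P_{p+N,p}D_pP_{ij}\neq0$, which is impossible. Indices $p<i$ are excluded by symmetry.
\end{proof}

\begin{lemma}\label{lead}
Let $P$ be weakly Hamiltonian of order $N$. Put $\Lambda=P_{0N}$, $a_m=D_m\Lambda/\Lambda$ and $A=\sum_ma_mS^m$.
\begin{enumerate}
\item[(a)] For all $j<k$ we have
\begin{equation}\label{lin}
D_jP_{jk}=(AP)_{j-N,k},\qquad D_kP_{jk}=(PA^*)_{jk}.
\end{equation}
\item[(b)] $a_N=S^N(a_0)$, and $a_0$ depends only on $\{0\}$.
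\item[(c)] If $a_0=0$, then all $a_m$ are quasiconstants.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply \eqref{far} to the triples $(j-N,j,k)$ and $(j,k,k+N)$, and divide by $P_{j-N,j}$ and $P_{k,k+N}$ respectively.

The first equation in \eqref{lin} with $(j,k)=(N,2N)$ gives $S^N(a_0)=a_N$. The two sides depend only on $[N,2N]$ and on $[0,N]$ respectively, whence (b).

Let $a_0=0$, so that $a_m=0$ unless $0<m<N$. For such $m$, \eqref{lin} gives
\[
a_mS^m(\Lambda)=D_NP_{N,N+m}-\sum_{m<n<N}a_nP_{n,N+m}.
\]
The factor $S^m(\Lambda)$ depends only on indices $>m$. By descending induction over the non-zero $a_m$, the same is true of $a_m$. By symmetry, $a_m$ depends only on indices $<m$. This proves (c).
\end{proof}

\section{Multiplicative PVA of general type}\label{s3}

The following proposition will be used both here and in Section \ref{s5}.

\begin{proposition}\label{poly}
Suppose that the lattice field $\cK$ contains elements $x_n=S^n(x_0)$ with $D_mx_n=\delta_{mn}$. Let $P$ be weakly Hamiltonian, with quasiconstant leading coefficient.
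\begin{enumerate}
\item[(a)] All $P_{jk}$ are polynomials in the $x_n$ over $\cF$.
\item[(b)] Let $e$ be the maximum of their degrees, and let $P^{(e)}$ be the homogeneous part of $P$ of degree $e$. If $e>0$, then $P^{(e)}$ is not weakly Hamiltonian.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $A=0$, \eqref{lin} shows that $P_{jk}$ depends only on the open interval $(j,k)$. We claim that for $j<k$ and every $p$ there is a finite expansion
\begin{equation}\label{tri}
D_pP_{jk}=\sum_{m<j}\alpha_mP_{mk},\qquad\text{where each $\alpha_m$ depends only on indices }<p .
\end{equation}
We use ascending induction over those $p$ for which $D_pP_{jk}\neq0$. For such $p$ we have $j<p<k\le j+N$, so \eqref{far} applies with $i=p-N$:
\[
P_{ip}\,D_pP_{jk}=-\sum_{j<m<p}P_{im}D_mP_{jk}+\sum_{i<m<j}D_m(P_{ij})P_{mk}.
\]
Here $P_{ip}$ is a non-zero quasiconstant, while the $P_{im}$ and $D_mP_{ij}$ depend only on indices $<p$. The claim follows from the inductive assumption.

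By \eqref{tri}, $D_p^{\nu+1}P_{jk}=\sum_{m<j}\alpha_mD_p^\nu P_{mk}$ for all $\nu\geq0$. Descending induction on $k-j$ shows that $P_{jk}$ is killed by a power of each $D_p$. Taylor's formula now gives (a). The $x_n$ are algebraically independent over $\cF$, as one sees by differentiating a relation of least degree, so degrees are well defined.

Suppose that $P^{(e)}$ is weakly Hamiltonian. Its leading coefficient $\Lambda'$ does not involve $x_0$. By Lemma \ref{lead}(c), $D_m\Lambda'\in\cF\Lambda'$ for all $m$. As $\Lambda'$ is homogeneous of degree $e$, this forces $e=0$.
\end{proof}

\begin{corollary}\label{const}
If a Hamiltonian operator has quasiconstant leading coefficient, then all its coefficients are quasiconstants.
\end{corollary}
\begin{proof}
Adjoin the $x_n$ by (E1). If $e>0$, the part of degree $2e-1$ of $J_{ijk}(P)$ is $J_{ijk}(P^{(e)})$. Hence $P^{(e)}$ is Hamiltonian, contrary to Lemma \ref{supp} and Proposition \ref{poly}(b).
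\end{proof}

We return to the field of fractions $\cK$ of $\V$.

\begin{proposition}\label{dich}
Operators of general type are Hamiltonian. If $H$ is Hamiltonian of order $N$ and not of general type, then there is a non-zero $g=g(u)\in\cK$ with the following property. The operator $Q=g^{-1}Hg^{-1}$ is Hamiltonian for the derivations $D_n=g(u_n)\ptl_n$, and its leading coefficient depends only on $(0,N)$ and is not a quasiconstant.
\end{proposition}
\begin{proof}
If \eqref{gen} holds, adjoin $g$ by (E2). Then $g^{-1}Hg^{-1}$ has quasiconstant coefficients, and $H$ is Hamiltonian by Lemma \ref{scale}.

Let now $H$ be Hamiltonian. By Lemma \ref{lead}(b) we may apply (E2) to $\varphi=\ptl_0f_N/f_N$. Then $Q=g^{-1}Hg^{-1}$ is Hamiltonian for $D_n=g_n\ptl_n$, and its leading coefficient $f_N/(g_0g_N)$ depends only on $(0,N)$. If this coefficient is a quasiconstant, Corollary \ref{const} gives \eqref{gen}. Otherwise $\ptl_mf_N\neq0$ for some $0<m<N$, and $g_m\ptl_mf_N/f_N$ is a non-zero quasiconstant by Lemma \ref{lead}(c). So $S^{-m}(f_N/\ptl_mf_N)$ is a quasiconstant multiple of $g$ which lies in the original field $\cK$, and we use it in place of $g$.
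\end{proof}

\section{Factorization of Hamiltonian difference operators}\label{s4}

In this section $Q$ and $D_n$ are as in Proposition \ref{dich}. Let $\Lambda=Q_{0N}$, $\Lambda_n=S^n(\Lambda)$, and let $A=A_\Lambda$ be as in Lemma \ref{lead}. It is a non-zero operator with coefficients in $\cF$ and degrees in $(0,N)$. Denote its highest degree by $M$, and put $d=N-M>0$.

\begin{lemma}\label{B}
The lowest degree of $A$ is $d$; in particular $d\le M$. There is an operator $B$ over $\cF$, of lowest degree $0$ and highest degree $d$, such that
\begin{equation}\label{AB}
AB^*=1+S^M .
\end{equation}
\end{lemma}
\begin{proof}
Let $d'$ be the lowest degree of $A$. By \eqref{lin},
\begin{equation}\label{ends}
D_dQ_{dN}=A_{-M,0}\,\Lambda,\qquad D_{N-d'}Q_{0,N-d'}=A_{N-d',N}\,\Lambda ,
\end{equation}
and the factors in front of $\Lambda$ are non-zero quasiconstants. Hence $\Lambda$ depends only on $[d,N-d']$. This means that $d'\geq d$ and $M\le N-d'$, so $d'=d$.

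Put $b_j=D_d(Q_{jN})/(a_dA_{-M,0}\Lambda)$. The column $b$ is finite and supported in $[0,d]$. Moreover $b_0=1/A_{-M,0}$, and $b_d=1/a_d$ by \eqref{ends}. It follows that $(Ab)_n=0$ for $n\notin[-M,0]$, and that $(Ab)_{-M}=(Ab)_0=1$. For $-M<n<0$, the entry $(Ab)_n$ is proportional to
\[
D_d(AQ)_{nN}=D_dD_{n+N}Q_{n+N,N},
\]
which vanishes because $n+N>d$. Thus $(Ab)_n=\delta_{n,0}+\delta_{n,-M}$. This is \eqref{AB} for $B=\sum_jb_jS^j$. Finally $A(D_pb)=0$ for every $p$, so $D_pb=0$ and $b_j\in\cF$.
\end{proof}

Replacing $g$ by $hg$ with $0\ne h\in\cF$ replaces $A$ by $Ah$ and $B$ by $Bh^{-1}$. So we may assume that $b_0=1$. Introduce the commuting derivations
\begin{equation}\label{Y}
Y_s=\sum_jB_{sj}D_j ,
\end{equation}
where $j$ runs over $[s,s+d]$. An element $f\ne0$ has weight $\sum_m\theta_mS^m$ exactly when $Y_mf=\theta_mf$ for all $m$. In that case the finite column $(D_jf/f)_j$ is sent by $B$ to an integer column, so $A_f$ has coefficients in $\cF$. By \eqref{AB}, $\Lambda$ has weight $1+S^M$.

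Define skewadjoint operators $q$ and $R$ by
\begin{equation}\label{qR}
q_{st}=(AQA^*)_{s-M,t}\quad\text{for }s<t,\qquad R=Q-B^*qB .
\end{equation}

\begin{lemma}\label{qlem}
\begin{enumerate}
\item[(a)] The operator $q$ has order $M$, and $q_{0M}\in\cF\Lambda$. For $s<t$, the entry $q_{st}$ depends only on $[s+d,t]$.
\item[(b)] For $j<k$, the entry $R_{jk}$ depends only on $[j,k]$, and it vanishes if $k-j>d$.
\item[(c)] For $j<k$ we have
\begin{equation}\label{DR}
D_jR_{jk}=\sum_tB_{tk}\,(1-Y_{j-d})\,q_{j-d,t},\qquad D_kR_{jk}=\sum_sB_{sj}\,(1-Y_k)\,q_{sk}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The highest degree of $AQA^*$ is $M+N-d=2M$, and $q_{0M}=A_{-M,0}\Lambda A_{MN}$. By \eqref{lin}, for $s<t$,
\[
q_{st}=\sum_{k\ge t+d}A_{tk}\,D_{s+d}Q_{s+d,k}=\sum_{j\le s}A_{s-M,j}\,D_tQ_{jt}.
\]
The first sum depends only on indices $\ge s+d$, and the second only on indices $\le t$.

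(b) We have
\begin{equation}\label{BqB}
(B^*qB)_{jk}=\sum_{j-d\le s\le j}\ \sum_{k-d\le t\le k}B_{sj}\,q_{st}\,B_{tk}.
\end{equation}
By (a), a term with $s<t$ depends only on $[s+d,t]\subset[j,k]$. A term with $s>t$ is a quasiconstant, since $t+d\geq k>s$. This proves the first claim.

By \eqref{AB}, $A(B^*S^{-M}A-1)=S^{-M}A$ and $A(B^*A-1)=S^MA$. Comparing the lowest and the highest degrees, we find $\kappa,\kappa'\in\cF$ with
\[
B^*S^{-M}A=1+\kappa S^{-M},\qquad B^*A=1+\kappa'S^M .
\]
If $k-j>d$, then $s<t$ throughout \eqref{BqB}. Hence
\[
(B^*qB)_{jk}=(B^*S^{-M}AQA^*B)_{jk}=\big((1+\kappa S^{-M})\,Q\,(1+S^{-M}\kappa')\big)_{jk}=Q_{jk},
\]
because the terms containing $S^{-M}$ have degree at most $N-M=d$.

(c) Substitute $Q=B^*qB+R$ in the right-hand sides of \eqref{lin} and use \eqref{AB}. The operators $qB$ and $AR$ have degree at most $N$, and $B^*qS^{-M}$ and $RA^*$ have degree at most $0$. They do not contribute, and we get
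\[
D_jQ_{jk}=(qB)_{j-d,k},\qquad D_kQ_{jk}=(B^*q)_{jk}.
\]
On the other hand, in \eqref{BqB} only the terms with $s=j-d$ survive $D_j$, and only those with $t=k$ survive $D_k$. By (a), $B_{j-d,j}D_j$ acts on $q_{j-d,t}$ as $Y_{j-d}$, and $B_{kk}D_k$ acts on $q_{sk}$ as $Y_k$. This gives \eqref{DR}.
\end{proof}

We want to show that $R$ has quasiconstant coefficients. For this we contract $Q$ with the elements of
\[
\Xi=\Big\{\xi\in\cF^\Gamma\ \Big|\ \sum_jB_{sj}\xi_j=0\text{ for all }s\Big\},
\]
where $\xi$ is not required to have finite support.

\begin{lemma}\label{vf}
Let $\xi\in\Xi$ and $X_k=\sum_j\xi_jQ_{jk}=\sum_j\xi_jR_{jk}$. Then all $X_k$ lie in $\cF$, and the derivation $X=\sum_kX_kD_k$ kills all entries of $Q$.
\end{lemma}
\begin{proof}
The identity $\sum_i\xi_iJ_{ijk}(Q)=0$ reads
\begin{equation}\label{pvf}
X(Q_{jk})=\sum_mD_m(X_j)Q_{mk}+\sum_mQ_{jm}D_mX_k .
\end{equation}
So it is enough to prove the first claim. Suppose that it fails. The differences $m-k$ for which $D_mX_k\neq0$ form a finite set. Let $p$ be the largest of their absolute values. By Lemma \ref{qlem}(b), $p\le d$.

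If $p=0$, then \eqref{pvf} with $k=j+N$ gives $\sum_mA_{jm}X_m=D_jX_j+D_{j+N}X_{j+N}$. Applying $D_{j+d}$, we get $D_{j+d}X_{j+d}=0$ for all $j$, a contradiction.

So $p>0$, and \eqref{pvf} with $k=j+N+p$ becomes
\begin{equation}\label{two}
\Lambda_{j+p}\,D_{j+p}X_j=-\Lambda_j\,D_{j+N}X_{j+N+p}.
\end{equation}
By the choice of $p$, we can fix $j$ for which one side, hence each side, is non-zero. The two derivatives in \eqref{two} are killed by $D_m$ for $j+p<m<j+N$. Taking logarithmic derivatives, we obtain
\begin{equation}\label{per}
A_{j+p,m}=A_{jm}\qquad\text{for }j+p<m<j+N .
\end{equation}
For $m=j+p+M$ we have $A_{j+p,m}\neq0=A_{jm}$. Therefore $p+M\ge N$, that is, $p=d$.

Suppose first that $M>d$. By \eqref{per}, $(S^d-1)A=cS^N-a_dS^d$ for some $c\in\cF$. Multiplying by $B^*$ on the right, we get
\[
(S^d-1)+(S^N-S^M)=cS^NB^*-a_dS^dB^* .
\]
The degrees of $S^dB^*$ lie in $[0,d]$, and those of $S^NB^*$ lie in $[M,N]$. Hence $a_dS^dB^*=1-S^d$, so the operator $B^*$ kills $1\in\cK$. This contradicts \eqref{AB}, by which $AB^*$ sends $1$ to $2$.

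Suppose now that $M=d$. By Lemma \ref{qlem},
\[
D_{j+d}X_j=-\xi_{j+d}\,D_{j+d}R_{j,j+d}=-\xi_{j+d}\,(1-Y_{j+M})\,q_{j,j+M}.
\]
This is zero, since $q_{0M}$ has weight $1+S^M$. That contradicts the choice of $j$.
\end{proof}

\begin{proposition}\label{fact}
The operator $R$ has coefficients in $\cF$. For $s<t$ we have
\begin{equation}\label{Y1}
Y_sq_{st}=Y_tq_{st}=q_{st},\qquad Y_mq_{st}=0\ \text{ for }m\notin[s,t].
\end{equation}
Moreover, for $f=q_{st}$ there is a unique finite column $(c^i(f))_i$ such that
\begin{equation}\label{Y2}
\sum_mR_{nm}D_mf=\sum_iB_{in}\,c^i(f)\ \text{ for all }n,\qquad c^i(f)=0\ \text{ for }i\notin[s,t].
\end{equation}
\end{proposition}
\begin{proof}
The rows of $B$ are linearly independent, and $\Xi$ is the annihilator of their span in the dual of the space of finite vectors over $\cF$. Complete these rows to a basis of that space. One sees that a finite column over $\cK$ annihilated by $\Xi$ has the form $B^*c$, with $c$ a finite column. One sees likewise that a finite skewsymmetric matrix, all of whose columns are annihilated by $\Xi$, has the form $B^*WB$, with $W$ finite and skewsymmetric.

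Fix $p$. The matrix $(D_pR_{jk})_{j,k}$ is finite, so by Lemma \ref{vf} it equals some $B^*WB$. If $W\neq0$, choose $W_{st}\ne0$ with $t-s>0$ maximal. Then $D_pR_{s,t+d}=W_{st}B_{t,t+d}\neq0$, contrary to Lemma \ref{qlem}(b). Thus $R$ has coefficients in $\cF$.

Consequently the right-hand sides in \eqref{DR} vanish. Suppose that $(1-Y_s)q_{st}\neq0$ for some $t>s$, and take the largest such $t$. Then the first equation in \eqref{DR} fails for $(j,k)=(s+d,t+d)$. Suppose that $(1-Y_t)q_{st}\neq0$ for some $s<t$, and take the smallest such $s$. Then the second equation fails for $(j,k)=(s,t)$. The last part of \eqref{Y1} follows from Lemma \ref{qlem}(a).

Finally, the pairing of $\xi\in\Xi$ with the column on the left of \eqref{Y2} is $X(q_{st})$, which is zero by Lemma \ref{vf} and \eqref{qR}. So this column equals $B^*c$ for a unique finite $c$. As it is supported in $[s,t+d]$, the column $c$ is supported in $[s,t]$.
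\end{proof}

\section{Classification of multiplicative PVA of arbitrary order in one variable}\label{s5}

The derivations $Y_n$ also make $\cK$ a lattice field. Below, $J_{ijk}(q)$ always means \eqref{J} computed with the $Y_n$. The first lemma serves for both directions of Theorem \ref{main}.

\begin{lemma}\label{red}
Let $B$ be an operator over $\cF$ with lowest term $1$ and highest degree $d$. Let $q$ and $R$ be skewadjoint, with $R$ defined over $\cF$, and assume \eqref{Y1} and \eqref{Y2}. Then $Q=B^*qB+R$ is Hamiltonian if and only if
\begin{equation}\label{master}
J_{ijk}(q)=c^j(q_{ik})\qquad\text{for all }i<j<k .
\end{equation}
\end{lemma}
\begin{proof}
We have $\sum_mQ_{nm}D_mq_{st}=\sum_iB_{in}\big(\sum_mq_{im}Y_mq_{st}+c^i(q_{st})\big)$. Therefore
\[
J_{i'j'k'}(Q)=\sum_{i,j,k}B_{ii'}B_{jj'}B_{kk'}\,T_{ijk},\qquad T_{ijk}=J_{ijk}(q)+c^i(q_{jk})+c^j(q_{ki})+c^k(q_{ij}).
\]
The array $T$ is alternating, and has finitely many non-zero entries up to translation. For $i<j<k$, \eqref{Y2} gives $T_{ijk}=J_{ijk}(q)-c^j(q_{ik})$. So \eqref{master} is sufficient. Conversely, if $T\ne0$, choose $T_{ijk}\neq0$ with $i<j<k$, first making $k-i$ maximal and then $j-i$ minimal. Then $J_{i,j,k+d}(Q)=B_{k,k+d}T_{ijk}\neq0$.
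\end{proof}

In the next two lemmas $Q$ is Hamiltonian, and $B,q,R$ are as in Section \ref{s4}.

\begin{lemma}\label{aff}
For $s<t$ there is a finite decomposition in $\cK$,
\begin{equation}\label{dec}
q_{st}=q^\circ_{st}+\sum_{s<m<t}q^m_{st},
\end{equation}
where $q^\circ_{st}$ is zero or has weight $S^s+S^t$, and $q^m_{st}$ is zero or has weight $S^s-S^m+S^t$. If $R=0$, then all $q^m_{st}$ vanish.
\end{lemma}
\begin{proof}
The column $(Y_mf)_m$ is the image of $(D_mf)_m$ under $B$. On finite columns, both $B$ and $B^*$ have left inverses defined over $\cF$. Hence, by \eqref{Y2}, there are $\beta_{jm}\in\cF$ such that $c^j(q_{ik})=\sum_m\beta_{jm}Y_mq_{ik}$.

Using (E2), adjoin to the lattice field $(\cK,Y_n)$ variables $w_n$ with $Y_mw_n=-\delta_{mn}w_n$. Put
\[
\widetilde D_n=-w_n^{-1}Y_n,\qquad P_{st}=w_sw_tq_{st}.
\]
Then $\widetilde D_mw_n=\delta_{mn}$. By \eqref{Y1}, $P_{st}$ depends only on $(s,t)$ with respect to the $\widetilde D_n$. The leading coefficient $P_{0M}$ is a quasiconstant, because $q_{0M}$ has weight $1+S^M$. By Lemma \ref{scale}, equation \eqref{master} becomes
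\begin{equation}\label{Jw}
J_{ijk}(P)=-w_j\sum_m\beta_{jm}\big(\delta_{mi}+\delta_{mk}-w_m\widetilde D_m\big)P_{ik}\qquad(i<j<k).
\end{equation}
The right-hand side vanishes for $k-i>M$, so $P$ is weakly Hamiltonian. By Proposition \ref{poly}(a), its entries are polynomials in the $w_n$ with quasiconstant coefficients. Let $e$ be their maximal degree.

Suppose that $e\geq2$, and take the parts of degree $2e-1$ in \eqref{Jw}. On the left we get $J_{ijk}(P^{(e)})$. The right-hand side has degree at most $1+\deg P_{ik}$, which is less than $2e-1$ whenever $P^{(e)}_{ik}=0$. Hence $P^{(e)}$ is weakly Hamiltonian, contrary to Proposition \ref{poly}(b). So $e\le1$. If $R=0$, then $P$ is Hamiltonian, and $e=0$ by Corollary \ref{const}.

Dividing $P_{st}$ by $w_sw_t$ we obtain \eqref{dec}. The summands lie in $\cK$, since $q^m_{st}=-Y_mq_{st}$.
\end{proof}

We call the non-zero summands in \eqref{dec} the \emph{components} of $q_{st}$. The \emph{level} of an element of weight $\sum\theta_mS^m$ is $\sum\theta_m$. Thus $q^m_{st}$ has level $1$ and $q_{st}^\circ$ has level $2$. Put $q^m_{ts}=-q^m_{st}$, and $q^m_{st}=0$ if $m$ is not strictly between $s$ and $t$. Then $Y_mq_{jk}=(\delta_{mj}+\delta_{mk})q_{jk}-q^m_{jk}$. The cyclic sum of $(q_{ij}+q_{ik})q_{jk}$ vanishes, so \eqref{dec} implies
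\begin{equation}\label{Jq}
J_{ijk}(q)=-\sum_m\big(q_{im}q^m_{jk}+q_{jm}q^m_{ki}+q_{km}q^m_{ij}\big).
\end{equation}

A component $f$ of $q_{0t}$ is obtained from $q_{0t}$ by applying a polynomial in the $Y_m$. Hence \eqref{Y2} holds for $f$, with $c^i(f)\in\cF f$. In operator form it says that
\begin{equation}\label{AR}
A_fR=-\sum_{0\le i\le t}\frac{c^i(f)}{f}\,S^iB .
\end{equation}
We call $f$ \emph{simple} if $c^i(f)=0$ for $0<i<t$.

\begin{lemma}\label{simple}
Suppose that $R\neq0$.
\begin{enumerate}
\item[(a)] If $f$ is a simple component of $q_{0t}$, then $A_fR=\gamma(1-S^t)B$ with $0\neq\gamma\in\cF$. Either $f$ has weight $1+S^t$ and $S^t(\gamma)=\gamma$, or $t=2r$, $f$ has weight $1-S^r+S^{2r}$ and $S^r(\gamma)=\gamma$.
\item[(b)] Among the components of all the $q_{0t}$, $t>0$, at most one is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Theta=1-\epsilon S^m+S^t$ be the weight of $f$, where $\epsilon=0$, or $\epsilon=1$ and $0<m<t$. By \eqref{AR}, $A_fR=(\gamma+\eta S^t)B$ with $\gamma,\eta\in\cF$. Hence
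\[
A_fRA_f^*=(\gamma+\eta S^t)\Theta^*=\gamma S^{-t}-\epsilon\gamma S^{-m}+(\gamma+\eta)-\epsilon\eta S^{t-m}+\eta S^t .
\]
This operator is non-zero and skewadjoint. Its constant term gives $\eta=-\gamma$, so $\gamma\neq0$. Its extreme terms give $S^t(\gamma)=\gamma$. If $\epsilon=1$, the two remaining terms give $t-m=m$ and $S^m(\gamma)=\gamma$.

(b) Let $f,f'$ be simple, with data $(t,\Theta,\gamma)$ and $(t',\Theta',\gamma')$. By (a), $\gamma'$ commutes with $\Theta'$ and $S^{t'}$, and $\Theta'^*=\Theta'S^{-t'}$. The identity $A_fRA_{f'}^*=-(A_{f'}RA_f^*)^*$, multiplied by $S^{t'}$ on the right, therefore reads
\[
\gamma\,(1-S^t)\,\Theta'=\Theta\,\gamma'\,(1-S^{t'}).
\]
The constant terms give $\gamma=\gamma'$. Since $\gamma$ commutes with $\Theta$, we get an equality of rational functions over $\QQ$:
\[
\frac{1-S^t}{\Theta}-1=\frac{1-S^{t'}}{\Theta'}-1 .
\]
The lowest term of the left-hand side is $-2S^t$ if $\Theta=1+S^t$, and is $S^r$ if $\Theta=1-S^r+S^{2r}$. It determines $\Theta$. So $\Theta=\Theta'$, and $f=f'$.
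\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $H$ be Hamiltonian and not of general type. Propositions \ref{dich} and \ref{fact} give \eqref{form} with $E_k=q_{0k}$. If $R=0$, we are in case (I) by Lemma \ref{aff}.

Let $R\neq0$. Elements of distinct weights are linearly independent over $\cF$, so \eqref{master} splits according to levels. All terms in \eqref{Jq} have level at least $2$. Hence every component of level $1$ is simple.

Suppose that there are no components of level $1$. Then $J_{ijk}(q)=0$ by \eqref{Jq}, so all components are simple. By Lemma \ref{simple} we are in case (II).

Otherwise, by Lemma \ref{simple}, there is up to shifts exactly one component of level $1$, and it has the form $E=q^r_{0,2r}$. It has weight $1-S^r+S^{2r}$, and $A_ER=\gamma(1-S^{2r})B$ with $0\ne\gamma=S^r(\gamma)$. By \eqref{Jq}, the level $2$ part of $J_{0jk}(q)$, where $0<j<k$, equals
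\begin{equation}\label{lev2}
-E\,S^r(E)\ \text{ if }(j,k)=(r,3r),\qquad E\,S^r(E)\ \text{ if }(j,k)=(2r,3r),
\end{equation}
and is zero otherwise. So a non-zero $q^\circ_{0k}$ with $k\neq3r$ would be a second simple component, which is impossible. On the other hand $G=q^\circ_{0,3r}$ is non-zero, by \eqref{master} and \eqref{lev2}. Its weight is $1+S^{3r}=(1+S^r)(1-S^r+S^{2r})$. Hence $A_G=(1+S^r)A_E$, and
\begin{equation}\label{AG}
A_GR=\gamma\,(1+S^r-S^{2r}-S^{3r})\,B .
\end{equation}
By \eqref{AR}, $c^r(G)=-\gamma G$ and $c^{2r}(G)=\gamma G$, while the other $c^i(G)$ with $0<i<3r$ vanish. In view of \eqref{lev2}, the level $2$ part of \eqref{master} is equivalent to $\gamma G=E\,S^r(E)$. This is case (III).

\emph{Sufficiency.} The general type was treated in Proposition \ref{dich}. In the other cases put $D_n=g(u_n)\ptl_n$ and define $Y_n$ by \eqref{Y}. The conditions on the weights give \eqref{Y1} and \eqref{dec}, hence \eqref{Jq}. The operator $R$ is skewadjoint: in (II) and (III) this follows from the skewadjointness of $A_ERA_E^*=\gamma(1-S^t)\Theta^*$, where $E=E_t$ has weight $\Theta$ and $t=k$ or $2r$. The equations imposed on $R$ give \eqref{Y2}, in the form \eqref{AR}. In case (III) we use here also \eqref{AG}, which holds because $G=E_{3r}$ has weight $1+S^{3r}$.

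By Lemmas \ref{scale} and \ref{red}, it remains to check \eqref{master}. In cases (I) and (II) both sides vanish. In case (III), the level $1$ part holds because $E=E_{2r}$ is simple, and the level $2$ part was checked above. Up to translation, the only other terms occur in
\[
J_{0,2r,4r}(q)=E\,S^r(G)-G\,S^{2r}(E).
\]
This vanishes, since $\gamma G=E\,S^r(E)$ and $S^r(\gamma)=\gamma$.

\emph{Uniqueness.} In each of the cases (I)--(III), $E_M$ has weight $1+S^M$. So $A=A_{E_M}$ has lowest degree $d$ and highest degree $M$. Also $R$ is zero or has order $d$. Hence $N=M+d$ and
\begin{equation}\label{fN}
f_N=g(u)\,g(u_N)\,S^M(b_d)\,E_M .
\end{equation}
Thus $\ptl_df_N\neq0$, and $H$ is not of general type. By \eqref{fN}, $f_N$ determines $d$, $M$ and $g'/g$. So it determines $g$ up to a factor from $\cF$. The equation $AB^*=1+S^M$ and the condition $b_0=1$ then fix this factor and $B$. Finally, for $Q=g^{-1}Hg^{-1}$,
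\[
AQA^*=(1+S^M)\,q\,(1+S^{-M})+ARA^*
\]
agrees with $S^Mq$ in degrees $>M$. Therefore $q$ and $R$ are given by \eqref{qR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aut}]
Operators over $\cC$ commute, and $B^*=B(S^{-1})$. So $A_EB^*=\Theta$ means $A_E(z)=\Theta(z)/B(z^{-1})$. Since $\Theta$ is palindromic, it is divisible by $B(z^{-1})$ if and only if it is divisible by $B(z)$. This gives (a). The equation for $R$ has the unique rational solution displayed in (b). It is a Laurent polynomial exactly under the stated condition, because $1-z^t$ and $\Theta(z)$ are coprime.
\end{proof}

\begin{remark}\label{low}
Let $\cF=\cC$ be algebraically closed, and suppose that $\cK$ contains the required exponentials. The roots of $\Theta$ are simple. The condition in Corollary \ref{aut}(b) says that $B$ vanishes at one or both of $\zeta$, $\zeta^{-1}$, for each root $\zeta$ of $\Theta$. Hence there are $3^{\lfloor k/2\rfloor}$ choices of $B$ in type (II), and $3^r$ choices in type (III). In the latter case $r\le d\le2r$, so type (III) occurs in all orders except $1,2,3,6,7,11$.

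Up to a rescaling of $g$, the entries (ii)--(viii) of \cite{DSKVW18}, with generic values of their parameters, are the following. The roots of unity $\epsilon$ are those used there.
\begin{center}
\begin{tabular}{c|c|c|c}
entry & type & $B(z)$ & indices of the non-zero $E_k$\\ \hline
(ii) & I & $1-z/\epsilon$ & $N-1$\\
(iii) & II & $1-z/\epsilon$ & $N-1=1$ or $2$\\
(iv) & I & $1+z$ & $1,3$\\
(v) & II & $1+z^2$ & $2$\\
(vi) & III & $1-z/\epsilon$ & $2,3$\\
(vii) & II & $(1+z)(1+\epsilon^2z)$ & $3$\\
(viii) & III & $1-z+z^2$ & $2,3$
\end{tabular}
\end{center}
In order $6$ one finds, besides the general type:
\begin{enumerate}
\item[(a)] $B=1+z$ and $k\in\{1,3,5\}$, of type (I);
\item[(b)] $B$ one of the four other linear divisors of $1+z^5$, and $k=5$, of type (I);
\item[(c)] $B$ one of the six quadratic divisors of $1+z^4$, and $k=4$, of type (I), four of these divisors admitting type (II) as well;
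\item[(d)] $B=1+z^3$ and $k=3$, of types (I) and (II).
\end{enumerate}
\end{remark}

\section{Compatible pairs of Hamiltonian operators}\label{s6}

Let $\Gamma=\ZZ$ and $\cF=\cC$. Two Hamiltonian operators are called \emph{compatible} if their span over $\cC$ consists of Hamiltonian operators.

\begin{theorem}\label{pairs}
Two linearly independent Hamiltonian operators $H,H'$ are compatible if and only if one of the following holds:
\begin{enumerate}
\item[(a)] both are of general type, with the same $\varphi$;
\item[(b)] both are of type {\rm(I)}, with the same $g$ and $B$;
\item[(c)] they have the same span as $gB^*qBg$ and $gRg$, for some data $g,B,q,R$ of type {\rm(II)}.
\end{enumerate}
In particular, an operator of type {\rm(III)} is compatible only with its multiples.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem \ref{main}. For necessity, note first the following consequence of \eqref{gen} and \eqref{fN}. For any Hamiltonian operator of order $N$, the element $\ell_m=\ptl_mf_N/f_N$ depends only on $u_m$, and
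\begin{equation}\label{ell}
\ell_N=S^N(\ell_0),\qquad\ptl_m\ell_m=-S^m(\ell_0)\,\ell_m\quad(0<m<N).
\end{equation}

Suppose that $H,H'$ are compatible and have the same order $N$. Let $h$ be the leading coefficient of $H'$ divided by that of $H$, and assume that $\ptl_mh\neq0$ for some $m$. Passing from $H$ to $H+\tau H'$, $\tau\in\QQ$, adds to $\ell_n$ the element $\mu_n(\tau)=\tau\ptl_nh/(1+\tau h)$. So $\mu_m(2)/\mu_m(1)=2(1+h)/(1+2h)$ depends only on $u_m$, and so does $h$. The first equation in \eqref{ell} now shows that $0<m<N$. Then $\ell_0$ does not change, and the second equation shows that $\mu_m(2)/\mu_m(1)$ is a constant. This contradicts $\ptl_mh\ne0$. Hence $h\in\cC$.

Thus, after a change of basis of the span, we may assume that $H'$ has smaller order than $H$. All operators $H+\tau H'$ then have the same leading coefficient. If $H$ is of general type, they are all of general type with the same $\varphi$, and we get (a). Otherwise they share $g$, $B$, $M$ and $E_M$, and by \eqref{qR} their $q$ and $R$ are affine functions of $\tau$. One of the three types occurs for infinitely many $\tau\in\QQ$.

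If it is (I), we get (b), since the conditions in (I) are linear. If it is (II), then $q$ is independent of $\tau$, and $R$ stays proportional to a fixed operator by Corollary \ref{aut}(b). This gives (c). If it is (III), then $E_{3r}=E_M$ is fixed. Elements of equal weight are proportional over $\cC$, so $E_{2r}=e(\tau)E$ for a fixed $E$. Both $e(\tau)$ and $\gamma(\tau)$ are affine, and $e(\tau)^2E\,S^r(E)=\gamma(\tau)E_{3r}$. Hence both are constant and $H'=0$, a contradiction.
\end{proof}

\begin{remark}
In case (c) put $U=E_k$. The brackets between the shifts of $U$ are given by the operator $U\,A_UQA_U^*\,U$, where $Q=B^*qB+R$. This operator equals
\[
U\Big((1+S^k)(US^k-S^{-k}U)(1+S^{-k})-\gamma\,(S^k-S^{-k})\Big)U .
\]
It is the pencil of the Volterra chain, with $S$ replaced by $S^k$. Reductions to the Volterra chain were observed in \cite{P12}, and, for the pairs of order at most $5$, by Carpentier (see the introduction of \cite{DSKVW18}) and in \cite{CW20}.
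\end{remark}

\section{Classification of multiplicative PVA on the lattice $\ZZ^D$}\label{s7}

Let now $\V$ be an algebra of difference functions in the variables $u_n$, $n\in\ZZ^D$, with $D$ commuting shifts, as in \cite{YC25}. Assume that $\V$ has no zero divisors. For $D=2$ and order at most $2$, the following result is \cite[Propositions 2 and 3]{YC25}.

\begin{theorem}
Let $H\ne0$ be a Hamiltonian operator over $\V$ which is not of general type. Then there is a primitive vector $v\in\ZZ^D$ such that $H$ involves only powers of $S^v$, its coefficients depend only on the $u_{nv}$, $n\in\ZZ$, and it is of type {\rm(I)}, {\rm(II)} or {\rm(III)} with respect to the shift $S^v$.
\end{theorem}
\begin{proof}
Sections \ref{s2}--\ref{s5} prove Theorem \ref{main} for $\Gamma=\ZZ^D$, with $d,k,r$ positive in the lexicographic order. Let $E_k\neq0$, let $\Theta$ be its weight, and put $\Gamma_k=\QQ k\cap\ZZ^D$. The algebra of operators over $\cF$ is a domain graded by the orderable group $\ZZ^D/\Gamma_k$. In such a domain, the factors of a non-zero homogeneous element are homogeneous.

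The product $A_{E_k}B^*=\Theta$ is homogeneous of degree $0$, and $B$ has constant term $1$. Hence $B$ and $A_{E_k}$ are supported on $\Gamma_k$. In particular $0\neq d\in\Gamma_k$, so the group $\Gamma_k=\ZZ v$ does not depend on $k$. In cases (II) and (III), the equation for $R$ shows in the same way that $R$ is supported on $\ZZ v$. The theorem follows.
\end{proof}

\end{document}
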